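\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\rt}{rt}

\begin{document}
\title{Slowly synchronizing digraphs\\ and the gaps in their reset lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The reset length of a primitive digraph is the least length of a reset word for its colorings. We determine all reset lengths of $n$-vertex digraphs above $n^2-cn^{3/2}$, for an absolute constant $c>0$, and show that the digraphs in this range have exactly two cycle lengths. The gaps between these values end at distance $n^{3/2+o(1)}$ from $n^2$.
\end{abstract}

\section{Background and overview}

A \emph{complete deterministic finite automaton} (DFA) consists of a finite state set $Q$ and a finite alphabet whose letters act on $Q$. We write $qw$ for the image of a state $q$ under a word $w$, and $Sw$ and $Sw^{-1}$ for the image and the preimage of a set $S$. The word $w$ \emph{collapses} $S$ if $|Sw|=1$. A word that collapses $Q$ is a \emph{reset word}. A DFA with such a word is \emph{synchronizing}, and the least length of its reset words is its \emph{reset length}.

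Our \emph{digraphs} may have loops and multiple edges, and all vertices of a digraph have the same out-degree $d$. A \emph{coloring} turns a digraph into a DFA by labelling the outgoing edges of each vertex bijectively with $d$ letters. (Colorings of simple digraphs by sets of letters are covered by repeating edges.) A digraph is \emph{primitive} if it is strongly connected and its cycle lengths have greatest common divisor~1. By Trahtman's theorem~\cite{Tr09}, every primitive digraph $D$ has a synchronizing coloring. The least reset length of such a coloring is the \emph{reset length} $\rt(D)$ of $D$.

Ananichev, Gusev and Volkov~\cite{AGV10,AGV13} constructed slowly synchronizing automata from primitive digraphs with large exponent. Their results give the reset lengths $n^2-3n+3$ and $n^2-3n+2$ for the two $n$-vertex digraphs with the largest exponents, and they conjectured that the first value is maximal. They also observed experimentally that reset lengths of automata have gaps resembling the Dulmage--Mendelsohn gaps~\cite{DM64} in the set of exponents.

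Gusev and Pribavkina~\cite{GP15} extended these series to certain digraphs with two cycle lengths $p$ and $q$. Using digraphs with known local exponents (see~\cite{SN98}), D\.zyga, Ferens, Gusev and Szyku\l a~\cite{DFGS17} showed that for coprime $2\le p<q\le n$ with $p+q>n$, every integer in
\[
I(p,q)=\bigl[(p-1)(q-1),\ (p-1)(q-1)+n-p\bigr]
\]
is the reset length of a strongly connected DFA with $n$ states. In the other direction, Steinberg~\cite{St11} and Carpi and D'Alessandro~\cite{CD13} obtained quadratic upper bounds on $\rt(D)$ for special classes of digraphs. Recently Zhu~\cite{Zhu26} proved \v{C}ern\'y's bound $(n-1)^2$ for all synchronizing automata in which some letter has a single cycle.

Here we prove that for digraphs the gaps really exist, and we locate them. Above $n^2-cn^{3/2}$, the reset lengths of primitive digraphs are exactly the integers in the intervals $I(p,q)$. Section~\ref{prelim} collects the tools and Section~\ref{results} states the results. Section~\ref{two} treats digraphs with two cycle lengths, and Sections~\ref{small}--\ref{end} show that all other digraphs can be reset faster.

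\section{Preliminaries}\label{prelim}

We need two facts from number theory and one from graph theory. A \emph{feedback vertex} is a vertex lying on all cycles, and the \emph{girth} is the least length of a cycle.

\begin{lemma}\label{known}
\emph{(a) (Sylvester)} For coprime $p,q>1$, the largest integer that is not a non-negative integer combination of $p$ and $q$ is $(p-1)(q-1)-1$.

\emph{(b) (Iwaniec~\cite{Iw78})} There is a constant $K$ such that for $u\ge2$, every interval of length $K\log^2u$ contains an integer coprime to $u$.

\emph{(c) (Kosaraju~\cite{Ko77})} If every three cycles of a digraph have a common vertex, then it has a feedback vertex. In particular, this holds if the digraph has $n$ vertices and girth greater than $2n/3$.
\end{lemma}

A letter $a$ of an $n$-state DFA is \emph{one-cluster} if it has a unique cycle $C$. The \emph{level} of a state $q$ is the least $i$ with $qa^i\in C$, and this state $qa^i$ is the \emph{root} of $q$. We write $m=|C|$ and $r=n-m$, and we let $\ell\le r$ be the largest level.

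Two states $p,q$ are \emph{stably equivalent} if for every word $u$ some word collapses $\{pu,qu\}$. If moreover $p\ne q$, they form a \emph{stable pair}. A \emph{minimal image} is a set $Qw$ of least possible size.

\begin{lemma}[{\mdseries\cite{CKK02,Tr09}, see also~\cite{BP14}}]\label{stable}
Stable equivalence is a congruence. A strongly connected DFA has a stable pair in each of the following cases:

\emph{(a)} two minimal images differ in exactly one element;

\emph{(b)} for some one-cluster letter, $\ell>0$ and all states of level $\ell$ have the same root.
\end{lemma}

Fix a one-cluster letter $a$. For $S\subseteq C$ and a word $u$, put $S^u=S(ua^\ell)^{-1}\cap C$. The next lemma is essentially Zhu's extension theorem~\cite[Theorem~2.3]{Zhu26}, which builds on Dubuc's work~\cite{Du98}. We need a version that counts letters and does not assume synchronization, so we give a proof. It is a generating-function form of Zhu's argument.

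\begin{lemma}\label{extension}
If $|S^u|\ne|S|$ for some word $u$ with at most $s$ letters other than $a$, then $|S^u|>|S|$ for some such word of length at most $n$.
\end{lemma}

\begin{proof}
We may assume that $s$ is minimal. Let $\mu\in\mathbb R^Q$ be the characteristic vector of $C$, and let $h$ sum the coordinates over $Sa^{-\ell}$. Then $g(u):=|S^u|-|S|=h(\mu u-\mu)$. Let $M_j$ be spanned by the vectors $\mu u-\mu$ where $u$ has at most $j$ letters other than $a$. These spaces are $a$-invariant and lie in the $(n-1)$-dimensional space $V$ of vectors with zero sum. Also $M_0=0$, every letter maps $M_j$ into $M_{j+1}$, and $h$ vanishes on $M_{s-1}$.

Since $\mu a=\mu$, there are letters $b_1,\dots,b_s\ne a$ such that $g$ is not identically zero on the family $F$ of words $u=b_1a^{i_1}\cdots b_sa^{i_s}$. For these words,
\[
g(u)=h\bigl((\mu b_1-\mu)a^{i_1}b_2\cdots b_sa^{i_s}\bigr),
\]
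and here $a^{i_j}$ may be regarded as acting on $M_j/M_{j-1}$. Let $d_j$ be the dimension of this quotient. By the Cayley--Hamilton theorem, $g(u)\ne0$ for some $u\in F$ with all $i_j<d_j$, and so with $|u|<n$. Appending $a^m$ does not change $g$. Hence $g(u)\ne0$ for some $u\in F$ with $n-m<|u|\le n$.

On $M_j/M_{j-1}$, the series $\sum_iz^{i+1}a^i$ is a matrix polynomial of degree at most $d_j$ divided by $\det(1-za)$. The product of these $s$ determinants divides $\det(1-za|_V)=1+z+\dots+z^{m-1}$, with a cofactor of degree at most $n-1-\sum d_j$. Therefore $(1+z+\dots+z^{m-1})\sum_{u\in F}g(u)z^{|u|}$ is a polynomial of degree less than $n$. Its coefficient at $z^n$ shows that the values $g(u)$ with $u\in F$ and $n-m<|u|\le n$ sum to zero. So one of them is positive.\qed
\end{proof}

In a synchronizing DFA the lemma applies to every non-empty $S\subsetneq C$. Thus, if a word $v$ collapses $S$, the reset length is at most
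\begin{equation}\label{bound}
|v|+\ell+(m-|S|)(n+\ell)\ \le\ |v|+m(n+\ell)-|S|n.
\end{equation}
One may always take a singleton $S$ and the empty word $v$. Note also that
\begin{equation}\label{saving}
m(n+\ell)\le n^2-r^2\qquad\text{and}\qquad m(n+\ell)\le n^2-(r-\ell)n.
\end{equation}

Call a primitive digraph $D$ with $n$ vertices \emph{reducible} if there is a primitive digraph $D'$ with $n'<n$ vertices that has closed walks of all the lengths that $D$ has, and such that
\begin{equation}\label{reducible}
\rt(D)\le\rt(D')+n^2-n'^2-(n-n')\sqrt n/2.
\end{equation}
Two vertices are \emph{twins} if all their outgoing edges end at one and the same vertex. Identifying twins gives a digraph $D'$ with the same lengths of closed walks, and $\rt(D)\le\rt(D')+1$. So a digraph with twins is reducible.

\begin{lemma}\label{quotient}
If a primitive digraph $D$ has a non-synchronizing coloring with a one-cluster letter and a stable pair, then $D$ is reducible.
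\end{lemma}

\begin{proof}
Let $D'$ be the digraph of the quotient by stable equivalence, so that $2\le n'<n$. As in~\cite{CKK02}, any coloring of $D'$ lifts to $D$ by permuting the letters in the same way at all states of a class. On a subset of one class, each word of the old coloring is simulated by an equally long word of the new one. So it suffices to collapse every class, in the old coloring, by a word of length at most $\varphi(n-n')$, where $\varphi(x)=x(2n-x-\sqrt n/2)$. The function $\varphi$ is concave, $\varphi(1)\ge n-1$ and $\varphi(n)\ge n^2/2$.

If no class contains two states of $C$, then $a^\ell$ collapses every class, and we are done. Otherwise, by rotation, every class meeting $C$ contains at least two of its states. Hence $n-n'\ge m/2$.

Starting with a singleton, apply Lemma~\ref{extension} as long as possible. We obtain a set $S\subseteq C$ that is collapsed by a word of length at most $(|S|-1)(n+\ell)$ and has $|S^u|=|S|$ for all $u$. Some pair of states of $C$ cannot be collapsed, and neither can its rotations. So $S$ is disjoint from one of its own rotations, and $|S|\le m/2$.

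No $y\in C\setminus S$ is stably equivalent to a state of $S$. Otherwise some word would collapse $S\cup\{y\}$, and by strong connectivity we would get $S^u\supseteq S\cup\{y\}$ for some $u$. Hence every class is mapped into $S$ by some $a^i$ with $i\le n$. It is therefore collapsed in at most $n+(m/2-1)(2n-m)$ steps. This number is at most $n^2/2$. For $x=m/2$ it is also at most $\varphi(x)$, because $x^2-2x+n\ge x\sqrt n/2$ when $n\ge3$. Concavity completes the proof.\qed
\end{proof}

\section{Reset lengths of digraphs vs their cycle lengths}\label{results}

Lewin and Vitek~\cite{LV81} proved that a primitive digraph whose exponent exceeds roughly $n^2/2$ has exactly two cycle lengths. Our main result is a counterpart for reset lengths, valid for every out-degree.

\begin{theorem}\label{main}
There is a constant $c>0$ such that every primitive digraph $D$ with $n$ vertices and $\rt(D)>n^2-cn^{3/2}$ has exactly two cycle lengths, both greater than $2n/3$.
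\end{theorem}

\begin{theorem}\label{interval}
Let $p,q$ be coprime and $2n/3<p<q\le n$. The reset lengths of the primitive digraphs with $n$ vertices whose cycle lengths are $p$ and $q$ are exactly the integers in $I(p,q)$. Each of them is attained with out-degree~$2$.
\end{theorem}

Let $R_n$ be the set of reset lengths of primitive digraphs with $n$ vertices.

\begin{corollary}\label{spectrum}
There is a constant $C_0$ such that the following hold for all large~$n$.

\emph{(a)} An integer $N>n^2-cn^{3/2}$ belongs to $R_n$ if and only if $N\in I(p,q)$ for some coprime $p,q$ with $2n/3<p<q\le n$.

\emph{(b)} Every integer $N$ with $0.45n^2\le N\le n^2-C_0n^{3/2}\log^2n$ belongs to $R_n$ and is attained with out-degree~$2$.

\emph{(c)} The least integer above $n^2/2$ that is not in $R_n$ is $n^2-n^{3/2+o(1)}$.
\end{corollary}

\begin{proof}
Part (a) combines the two theorems.

For (b), let $u$ be the least odd integer with $u-2\ge2\sqrt N$. Put $A=(u-2)^2-4N$ and $v=2n-u$. Then $0\le A\le9n$ and $C_0\sqrt n\log^2n-4\le v\le n$. The interval $[\sqrt A,\sqrt{A+2v}\,]$ has length at least $v/\sqrt{11n}$. If $C_0$ is large, it contains an integer $t$ coprime to $2u$, by Lemma~\ref{known}(b). The numbers $p=(u-t)/2$ and $q=(u+t)/2$ are coprime, and $2n/3<p<q\le n$ since $t\le\sqrt{11n}$. Finally,
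\[
0\le N-(p-1)(q-1)=(t^2-A)/4\le v/2\le n-p,
\]
so Theorem~\ref{interval} applies.

For (c), put $i=2n-p-q$. The interval $I(p,q)$ lies between $(n-1)(n-1-i)$ and $(n-1-i/2)^2+i$, and both bounds decrease with $i$. Hence for $1\le i\le\sqrt n$ the number $(n-1)(n-1-i)-1$ lies in none of the intervals. Now use (a) and (b).\qed
\end{proof}

Table~\ref{top} shows the top of $R_n$. Its first row consists of the two values from~\cite{AGV10}, so for large $n$ the corollary contains the bound conjectured there. Part (b) also sharpens a result of~\cite{DFGS17}, where all values up to $n^2-O(n^{1.7625}\log n/\log\log n)$, including those below $0.45n^2$, were shown to be reset lengths of strongly connected automata. The error term becomes $O(n^{3/2}\log^2n)$.

\begin{table}[ht]
\caption{The largest reset lengths of primitive digraphs, for large $n$}\label{top}
\centering
\begin{tabular}{|c|c|c|}
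\hline
cycle lengths & condition & reset lengths\\
\hline
$n-1,\ n$ & none & $n^2-3n+2,\ n^2-3n+3$\\
$n-2,\ n$ & $n$ odd & $n^2-4n+3,\dots,n^2-4n+5$\\
$n-2,\ n-1$ & none & $n^2-5n+6,\dots,n^2-5n+8$\\
$n-3,\ n$ & $3\nmid n$ & $n^2-5n+4,\dots,n^2-5n+7$\\
\hline
\end{tabular}
\end{table}

From now on, $k$ denotes $n$ minus the girth. A primitive digraph with $n\ge2$ has $k\ge1$.

\section{Digraphs with two cycle lengths}\label{two}

We first describe a primitive digraph with $n\ge2$ that has a feedback vertex and no twins. In its colorings every letter is one-cluster.

Splitting a feedback vertex into a source and a sink gives an acyclic digraph, so all cycles visit the feedback vertices in the same order. The part between two consecutive feedback vertices is a \emph{bead}, and these vertices are its \emph{source} and \emph{sink}. We count the source, but not the sink, as a vertex of the bead. The beads partition the vertex set, and a cycle is a choice of a path through each bead.

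Let a bead $B$ have $w_B$ vertices and a shortest path of length $s_B$. Put $k_B=w_B-s_B$, so that $\sum k_B=k$. Call $B$ \emph{trivial} if $w_B=1$. For $0<i<s_B$, at least two vertices of $B$ are at distance $i$ from the source, since a single one would be a feedback vertex. Hence a non-trivial bead satisfies
\[
s_B\le k_B+1\qquad\text{and}\qquad w_B\le3k_B.
\]
It also has paths of different lengths, as otherwise two vertices at distance $s_B-1$ from the source would be twins.

We color a non-trivial bead in one of two ways. In a \emph{fast} bead the letter $a$ leads each vertex along a shortest path to the sink, and in a \emph{slow} bead along a longest one. Call an edge \emph{tight} if it begins a shortest, respectively longest, path to the sink. Some non-tight edge starts at a vertex that can be reached from the source by tight edges. We let the $a$-cycle $C$ pass through such a vertex, and we label this edge $b$.

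Number the states of $C$ by integers modulo $m$, so that $a$ adds~1. We think of tokens placed on states. The \emph{position} of a token in a bead is the number of the sink minus the number of letters $a$ needed to bring the token there. A token that has left $C$ is back on $C$ by the time its position reaches the sink. Positions are lifted to $\mathbb Z$ when convenient.

Define $\kappa$ by the rule that $b$ takes a token standing on $C$ at position $x$ to position $\kappa(x)+1$. For $j\ge\ell$, the word $ba^j$ acts on $C$ as $\kappa$ followed by a rotation. The map $\kappa$ fixes the positions of trivial beads and moves some position of each non-trivial bead $B$, always by at most $k_B$. It moves positions backwards in a fast bead, and forwards, but not beyond the sink, in a slow one.

\medskip\noindent\emph{Proof of Theorem~\ref{interval}.}
Put $t=q-p$, so that $t\le k=n-p<p/2$.

\emph{Lower bound.} A reset word remains a reset word after adding any prefix. So its target lies on closed walks of all lengths from $\rt(D)$ on. Lemma~\ref{known}(a) gives $\rt(D)\ge(p-1)(q-1)$.

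\emph{Upper bound.} Identifying twins lowers $n$ by~1 and preserves the cycle lengths, as $2p>n$. By induction we may assume that there are no twins. By Lemma~\ref{known}(c) there is a feedback vertex. Exactly one bead is non-trivial, since two would give three cycle lengths.

Call a vertex of this bead \emph{ambiguous} if it has paths of two lengths to the sink. Two unambiguous vertices cannot have the same distance to the sink, since the closest such pair would be twins. Let $u$ be an ambiguous vertex closest to the sink. It has a non-tight edge. It also lies on a shortest cycle, because there are only two cycle lengths. Make the bead fast, with $C$ passing through $u$ and with a non-tight edge of $u$ labelled $b$.

Now $m=p$, and $\kappa$ moves the positions in some set $E$ back by $t$ and fixes the others. Let $e_1\le e_2$ be the first and the last position of $E$. Then $e_2$ is the position of $u$, and $e_2-e_1\le k<p/2$. Consequently, if $0<|o|\le p/2$, then $e_2+o\notin E$ for $o>0$ and $e_1+o\notin E$ for $o<0$, modulo $p$.

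Put a token on every state and apply $a^k$. All tokens are now on $C$. As $t$ is coprime to $p$, we may give them the positions $e_2-it$, $0\le i<p$.

Suppose that the positions lie in a progression $y,y+t,\dots,y+jt$ with $0<j<p$. Choose $e\in\{e_1,e_2\}$ with $e-jt\notin E$ modulo $p$. Apply $a$ until the last term of the progression stands at $e$, and then apply $b$. The last term moves back by $t$, the first is not moved, and the others move back by $0$ or $t$. So $j$ decreases by~1.

For $j=p-1$ we take $e=e_2$ and apply $b$ at once, and for $j=1$ we take $e=e_1$. Successive letters $b$ applied at $e$ and $e'$ are $q+e'-e>k$ steps apart, so all tokens return to $C$ in between. The last $b$ is therefore letter number $k+(p-2)q+e_1-e_2+1$. After $t+e_2-e_1$ more letters $a$, all tokens have position $e_2+1$. They stand on unambiguous vertices or on the sink, and so they coincide. The total length is
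\[
k+(p-2)q+t+1=(p-1)(q-1)+n-p.
\]

\emph{All values occur.} Let $0\le h\le t$ and $0\le j\le n-q$, with $hj=0$. Start with the cycle $0\to1\to\dots\to q-1\to0$. If $j=0$, add the chords $e\to e+t+1$ for $0\le e\le h$. If $j>0$, add a path from $0$ to $t+j+1$ through $j$ new vertices. Double the edge of every vertex that has only one. (For $h=0$ these are the Wielandt-type digraphs of~\cite{GP15}.) The cycle lengths are $p$ and $q$. We claim that the reset length is $N=(p-1)(q-1)+t+j-h$.

Let $N'$ be the least number for which all vertices have walks of length $N'$ to a common vertex $v$. They then have walks to $v$ of all greater lengths too. By minimality $v$ has two in-neighbours, so $t+j+1\le v\le t+j+h+1$. The length of a walk from $h+1$ to $v$ is $v-h-1$ plus a non-negative integer combination of $p$ and $q$. Hence $N'\ge N$.

For $h=0$, the upper bound above, applied with $q+j$ vertices, gives a reset word of length $N$. It ends at $t+j+1$. For $h>0$, use the coloring and the word constructed above. Here $k=t$, $E=\{h\}$, and the chord at $0$ is labelled $b$. The last $b$ is letter number $(p-1)(q-1)$, and it meets two tokens, at the vertices $h$ and $h-t$ modulo $q$. If $h=t$, it merges them. Otherwise $a^{t-h-1}$ then brings them to $t$ and $0$, and one more $b$ merges them. In both cases the word has length $N$ and ends at $t+1$.

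It remains to add $n-q-j$ vertices. There are at least that many among $t+j+h+2,\dots,q-1$, and we replace that many of them by two copies each. The two edges that entered such a vertex from its predecessor, or from a copy of it, now go one to each copy. Walks project to the old digraph, so the lower bound persists. The coloring lifts, and the target of our reset word has not been copied. So the reset length is still $N$. Finally, $t+j-h$ takes all values from $0$ to $n-p$.\qed

\section{Colorings with a short cycle}\label{small}

By Lemma~\ref{quotient} and~\eqref{saving}, it is useful to have a stable pair together with a one-cluster letter whose cycle misses many vertices. We obtain both by refining the edge switchings of~\cite{Tr09}.

\begin{proposition}\label{short}
A primitive digraph with $n\ge2$ vertices and no twins has a coloring with a stable pair and a one-cluster letter whose cycle misses at least $k/12$ vertices.
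\end{proposition}

Let $Z$ be a cycle. An \emph{approach} is a path whose only vertex on $Z$ is the last one. A \emph{forest} is a choice of one edge at each vertex outside $Z$ such that the chosen edges lead to $Z$. Together with $Z$, a forest defines a one-cluster letter of some coloring. Call $Z$ \emph{good} if, for some forest, this letter satisfies the condition of Lemma~\ref{stable}(b).

Let $\ell_Z$ be the largest distance from a vertex to $Z$. Call the vertices at this distance \emph{remote}, and let $R(x)$ be the set of ends of approaches from $x$. An \emph{ear} is a path or cycle that starts and ends on $Z$ and has no interior vertex on $Z$. It \emph{skips} the vertices of $Z$ strictly between its start and its end; a closed ear skips all vertices of $Z$ but one.

\begin{lemma}\label{rigid}
Suppose that $|Z|<n$ and that no cycle of length at most $(n+|Z|)/2$ is good. Then:

\emph{(a)} every approach has length at most $\ell_Z$;

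\emph{(b)} no vertex lies in $R(x)$ for all remote $x$, and $2\ell_Z\le n-|Z|$;

\emph{(c)} every ear skips at most $\ell_Z$ vertices;

\emph{(d)} if $x$ is remote and an ear skips a vertex of $R(x)$, then its end lies in $R(x)$.
\end{lemma}

\begin{proof}
(a) Start with a forest of shortest paths. Given a longer approach, insert its edges into the forest one by one, beginning with the last edge. At the first moment when levels above $\ell_Z$ appear, all vertices with such levels have the same root. So $Z$ would be good.

(b) By (a), all approaches from remote vertices are shortest paths. If $z\in R(x)$ for all remote $x$, choose a forest of shortest paths that leads to $z$ whenever possible. It shows that $Z$ is good. Hence in a forest of shortest paths two remote vertices have different roots. Their approaches are disjoint, which gives the inequality.

(c), (d) Let an ear end at $y$. Substituting it for the corresponding arc of $Z$ gives a cycle $Z'$ of length at most $|Z|+\ell_Z\le(n+|Z|)/2$. Take a forest for $Z$ that contains the ear without its first edge. It becomes a forest for $Z'$ if the skipped vertices keep their edges on $Z$. Levels grow only for vertices whose old roots are skipped, and all these get the root $y$. Since $Z'$ is not good, no level exceeds $\ell_Z$. This proves (c). Suppose that a vertex $z\in R(x)$ is skipped and $y\notin R(x)$. Then an approach from $x$ to $z$ avoids the ear and can be included in the forest. The new level of $x$ exceeds $\ell_Z$, a contradiction.\qed
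\end{proof}

\noindent\emph{Proof of Proposition~\ref{short}.}
We may assume that no good cycle misses $k/12$ or more vertices. Lemma~\ref{rigid} then applies to every cycle that misses at least $k/6$ vertices.

\emph{There is a feedback vertex.} Among the cycles of length at most $\max(n-k,n/2)$, choose $Z$ with the largest $\ell_Z$. Suppose that each $z\in Z$ is skipped by an ear, with end $f(z)$. Take a periodic orbit $O$ of $f$. The ears chosen for the vertices of $O$ together skip all of $Z$. By (d), for every remote $x$ the set $R(x)$ meets $O$, and then it contains $O$. This contradicts (b).

So some $z_0\in Z$ is skipped by no ear. A cycle meeting $Z$ is a union of ears, and hence passes through $z_0$. If $z_0$ is not a feedback vertex, some cycle $Z_1$ is therefore disjoint from $Z$. By (a) and (b), $|Z_1|\le\ell_Z\le n/2$. Let an approach from $Z_1$ end at $y$, and take a remote $x$ with $y\notin R(x)$. Every path from $x$ to $Z_1$ passes through $Z$. Thus $\ell_{Z_1}>\ell_Z$, contrary to the choice of $Z$.

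\emph{Remote vertices and beads.} Let $Z$ be any cycle to which Lemma~\ref{rigid} applies, and let $x$ be a remote vertex in a bead $B$. Then $R(x)$ contains the sink of $B$. Indeed, any earlier vertex of $R(x)$ is not a feedback vertex, so it is skipped by an ear, and (d) gives a later one. By (b), the remote vertices lie in at least two beads.

Now fix a shortest cycle $Z_0$ and write $l=\ell_{Z_0}$. Call a bead \emph{high} if it contains a remote vertex, and fix one high bead $B_0$. We shall prove the following.

\smallskip\noindent
$(*)$ \emph{Every high bead $B\ne B_0$ has a coloring in which one letter has all levels below $l$, and the path through $B$ of some letter misses at least $k_B/6$ vertices of $B$.}
\smallskip

This suffices. In these beads name the first letter $b$, and name the second one $a$ if it is different. In all other beads let $b$ follow $Z_0$ and a forest of shortest paths, chosen so that the remote vertices of $B_0$ have its sink as their root. Lemma~\ref{stable}(b), applied to $b$, gives a stable pair. The cycles of $a$ and $b$ miss at least $k/6$ vertices in total, so one of them misses at least $k/12$.

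\emph{Proof of $(*)$.} Let $\Lambda(z)$ be the length of a longest path from $z$ to the sink of $B$. Let $z$ be the last vertex of $Z_0$ in $B$ with $\Lambda(z)>l$; the source has this property. A path from $z$ returns to $Z_0$ within $l+1$ steps, so $\Lambda(z)\le2l+1$. Let $P$ follow $Z_0$ from the source to $z$ and then a longest path to the sink. Then $P$ misses at least $k_B-2l$ vertices of $B$.

Let $Z$ be the cycle obtained from $Z_0$ by using $P$ in $B$. It misses at least $k-2l$ vertices, and at least $l$ vertices of $B_0$, hence at least $k/3$. So Lemma~\ref{rigid} applies to $Z$. Since the remote vertices lie in at least two beads, $\ell_Z=l$.

Suppose that $x\in B$ is remote from $Z$. By (a), an in-neighbour $y$ of $x$ lies on $P$. So there is an ear of length $l+1$ from $y$ through $x$ to the sink. By (c), the part of $P$ after $y$ has length at most $l+1$. Hence $y$ does not precede $z$, and this part and the ear are both longest paths from $y$. Their penultimate vertices are twins, a contradiction. Thus all vertices of $B$ are at distance less than $l$ from $Z$.

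If $P$ misses at least $l$ vertices, it misses at least $\max(l,k_B-2l)\ge k_B/3$. Then one letter following $P$ and shortest paths to it proves $(*)$.

Otherwise $l\le k_B<3l$. It is now enough to color $B$ so that the path of one letter misses fewer than $l$ vertices and the path of some letter misses at least $l/2$. Suppose that this is impossible. Then in each coloring either all these paths miss fewer than $l/2$ vertices, or all miss at least $l$. Both types occur, as $P$ and $Z_0$ show. Hence exchanging two labels $a,b$ at some vertex $y$ turns a coloring of the first type into one of the second.

Both paths change, so both pass through $y$. The new $a$-path leaves the old one at $y$ and rejoins it at some vertex $y'$, skipping more than $l/2$ of its vertices. Follow the old label $b$ from the source to $y$, then this detour, and then the old label $b$ from $y'$ to the sink. By acyclicity this path misses the skipped vertices, and it shares no edge with the old $a$-path. Labelling the two paths by different letters gives the coloring that we supposed impossible.\qed

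\section{Digraphs with large girth and three cycle lengths}\label{large}

\begin{proposition}\label{three}
There are $c_0>0$ and $n_0$ with the following property. Let $D$ be a primitive digraph with $n\ge n_0$ vertices, no twins, at least three cycle lengths, and $k<n^{3/4}$. Then $D$ is reducible or $\rt(D)\le n^2-c_0n^{3/2}$.
\end{proposition}

By Lemma~\ref{known}(c), such a digraph has a feedback vertex, so the notation of Section~\ref{two} applies. In this section ``bead'' means ``non-trivial bead'', and a \emph{gap} is the arc between two consecutive beads. We assume throughout that $n$ is large.

\begin{lemma}\label{span}
Suppose that the positions can be numbered, in one of the two directions, so that for some $L<m/2$:

\emph{(i)} $x\le\kappa(x)\le L$ for $0\le x\le L$, and some such $x$ is moved;

\emph{(ii)} $\kappa(x)=x$ for $L<x\le2L$;

\emph{(iii)} $L<\kappa(x)\le x$ for $2L<x<m$.

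\noindent Then the coloring has a stable pair.
\end{lemma}

\begin{proof}
The minimal images contained in $C$ form a family closed under rotations and under $\kappa$. Among their lifts to $\mathbb Z$ choose a set $X$ of least diameter; this diameter is less than $m$. Let $x_1\le x_2$ be the first and the last moved position in $[0,L]$.

Translate $X$ so that $\min X=x_1$. Then $\kappa(X)$ lies between $x_1+1$ and $\max(\max X,L)$. By minimality $\max X<L$, so the diameter is less than $L$. Now translate $X$ so that $\min X=x_2$. Then $\kappa$ moves exactly one element of $X$, and Lemma~\ref{stable}(a) applies.\qed
\end{proof}

We use two kinds of colorings. Call a vertex $z$ of a shortest cycle \emph{clear} if its distance along this cycle from every bead $B$ is at least $2w_B$. Clear vertices exist because $\sum w_B\le3k$. In the coloring $\mathcal A_z$, the last bead before $z$ is slow and all other beads are fast. Lemma~\ref{span} applies with $[0,L]$ running from the source to the sink of the slow bead.

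In the coloring $\mathcal A_*$ all beads are fast. We use it only when the beads lie in an arc of at most $n/8$ positions. Lemma~\ref{span} then applies, in the reverse direction, to this arc extended backwards by $k$.

By Lemma~\ref{quotient}, we may therefore assume that each coloring considered below is synchronizing.

\medskip\noindent\emph{Proof of Proposition~\ref{three}.}
Put $\theta=\sqrt n/100$. Let $W$ be the sum of the $w_B$ over all beads except the two largest.

\medskip\noindent\textbf{Case 1:} $W\ge\theta$. Use any $\mathcal A_z$. Each fast bead has $k_B$ vertices outside $C$, and a single bead contains at least $\ell$ vertices outside $C$. Leaving out this bead and the slow one, we get $r-\ell\ge W/3$. By~\eqref{bound} and~\eqref{saving}, $\rt(D)\le n^2-n\theta/3$.

\medskip
From now on let $W<\theta$. Call $B$ \emph{light} if $w_B<\theta$ and \emph{heavy} otherwise. There are at most two heavy beads, and the light beads have fewer than $3\theta$ vertices in total. On a shortest cycle, mark the vertices within distance $\sqrt n\,w_B$ of a light bead $B$, and those within distance $n/100$ of a heavy bead. At most $n/10+o(n)<n/8$ vertices are marked. The unmarked ones are clear.

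\medskip\noindent\textbf{Case 2:} \emph{there are at least two beads, and some unmarked vertex $z$ lies in a gap adjacent to a light bead.} Use $\mathcal A_z$. Let the gap have length $\lambda$. Let $x$ be the last moved position before the gap and $x'$ the first one after it. Put $\tau=\kappa(x)-x>0$ and $\sigma=x'-\kappa(x')>0$. By the marking,
\[
\min(\sigma,\tau)\le\lambda/\sqrt n\qquad\text{and}\qquad\max(\sigma,\tau)\le\lambda/100.
\]

Consider tokens whose positions span less than $\lambda/2$. Applying $b$ when the rear token is at $x$ moves it forwards by $\tau$ relative to the others. Applying $b$ when the front token is at $x'$ moves it back by $\sigma$. Both moves can be made in the same lap, in this order. Indeed, between any two successive moves all tokens leave the bead in which the earlier move was made.

Assume that $\sigma\le\tau$; the other case is symmetric. Start with $S=\{0,\sigma,\dots,J_0\sigma\}$, where $J_0=\lceil\tau/\sigma\rceil$. Repeat the following two additions $J=\lfloor\sqrt n/8\rfloor$ times. First add $\max S+\sigma$. Then add $y-\tau$, where $y$ is the largest element of $S$ below $\min S+\tau$. Each addition creates a new extreme element at distance at most $\sigma$ from the old one, so consecutive elements always differ by at most $\sigma$. The final set has $1+J_0+2J$ elements and diameter at most $\tau+\sigma+2J\sigma<\lambda/2$.

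The two moves undo the additions in reverse order, so they collapse $S$ in $J+J_0$ laps. The token at $0$ is never displaced, so a lap takes $m$ letters. Allowing two laps for the beginning and the end, \eqref{bound} gives $\rt(D)\le n^2-(J-1)n$.

\medskip\noindent\textbf{Case 3:} \emph{there is only one bead $B$, and it is light.} Use $\mathcal A_*$ and write $w=w_B$. Let $\kappa$ move the first moved position of $B$ back by $\sigma$, and the last one by $\sigma'$. The \emph{delay} of a path through $B$ is its length minus $s_B$. All delays, including $\sigma$ and $\sigma'$, are less than $w$. There are at least two positive delays.

During a lap we can make any one of the following moves in a group of tokens, without displacing its other tokens.
\begin{enumerate}
\item[(M1)] Move the front token back by $\sigma$: apply $b$ when it is at the first moved position.
\item[(M2)] Move the rear token back by $\sigma'$: apply $b$ when it is at the last moved position.
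\item[(M3)] If the front token is more than $w$ ahead of the others, move it back by any delay: apply the label of the corresponding path when it is at the source.
\end{enumerate}
Two groups more than $2w$ apart can be treated in the same lap. Below, all tokens stay within an arc shorter than $n/4$. Put
\[
J=\lfloor n/(10\sigma)\rfloor\ge9\sqrt n,\qquad H=(J+2w)\sigma,\qquad A=\{0,\sigma,\dots,(J-1)\sigma\}.
\]

Suppose first that all delays are multiples of $\sigma$. Then some delay is at least $2\sigma$. Take $S=A\cup(A+H)$. In $J-1$ laps, (M1) collapses both groups, leaving two tokens at distance $H$. Use (M3) with the largest delay while the distance exceeds $w$, and finish with (M1). This collapses the $2J$ elements of $S$ in at most $3J/2+2w$ laps.

Suppose now that some delay $\Delta$ has a non-zero remainder $o$ modulo $\sigma$. A pair of tokens at distance $o$ can be merged as follows. Apply (M2) $j$ times, where $j$ is the least multiple of $\sigma$ with $j\sigma'>w$. Then apply (M3) with the delay $\Delta$. The distance is now a multiple of $\sigma$, not exceeding $w+\sigma\sigma'+\sigma$, and (M1) finishes the task. This takes at most $4w+2$ laps.

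Put $A'=A\cup(A+o)$ and $S=A'\cup(A'+H)$. In $2J-2$ laps, (M1) reduces each group to a pair at distance $o$. Merge both pairs simultaneously, and then merge the two remaining tokens by (M1). This collapses the $4J$ elements of $S$ in at most $3J+6w$ laps.

In both situations the rearmost token is delayed by less than $m$ in total. So three additional laps cover this delay, the beginning and the end. By~\eqref{bound}, $\rt(D)\le n^2-(J/2-6w-3)n\le n^2-n^{3/2}$.

\medskip\noindent\textbf{Case 4:} \emph{none of the above.} Every unmarked vertex lies in a gap with heavy beads on both sides. In particular, $k\ge\theta/3$. According as one or two gaps contain unmarked vertices, we are in one of two situations.
\begin{enumerate}
\item[(A)] The beads lie in an arc $\Omega$ of at most $n/8$ positions. We use $\mathcal A_*$.
\item[(B)] There are exactly two beads, and both gaps have length at least $n/50$. We use $\mathcal A_z$, with the bead of smaller $k_B$ slow. Let $\Omega$ be the set of positions of the two beads.
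\end{enumerate}
In both situations $r\ge k/2$. We show that about half of the extension steps can be made with $n$ letters instead of $n+\ell$.

Let $T$ be the shift $(TU)(x)=U(x+1)$ of functions on $\mathbb Z_m$. Put $f=\sum_x(T^{\kappa(x)}-T^x)$, where $x$ runs over one period. For the characteristic function $\chi_S$ of a set $S\subseteq C$ we have
\[
(f\chi_S)(i)=|\kappa^{-1}(S-i)|-|S|,
\]
and these numbers sum to zero. Call $S$ \emph{balanced} if they all vanish. If $S$ is not balanced, its preimage in $C$ under some word $ba^j$ with $\ell\le j<\ell+m$ is larger than $S$. This word has length at most $n$.

In situation (B), let $0$ be the first moved position of the slow bead. Let $Y$ be the least value of $\kappa$ on the moved positions of the fast bead. Then $\kappa(Y)=Y$ and $Y\not\equiv0\pmod m$. Moreover $f=T^Yf_2-f_1$, where $f_1$ and $f_2$ are polynomials in $T$ of degree at most $4k$ with positive constant terms.

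Call a function \emph{sparse} if it vanishes outside a union of two rotations of $\Omega$. We claim:

\smallskip\noindent
$(**)$ \emph{If $U$ is sparse and $fU=0$, then $U=0$ in \emph{(A)}, and $U=T^YU$ in \emph{(B)}.}
\smallskip

We use the following observation. If a non-zero Laurent polynomial annihilates $U$, and $U$ has a run of zeros longer than the range of its exponents, then $U=0$.

In (A), $f$ is a non-zero Laurent polynomial whose exponents have range at most $n/8+k$, while $U$ has a run of more than $n/3$ zeros. So $U=0$.

In (B), let $U\ne0$. By the pigeonhole principle, $iY\equiv e\pmod m$ for some $1\le i\le5$ and $|e|\le m/6$. From $f_1U=T^Yf_2U$ we get $(f_1^i-T^ef_2^i)U=0$. The exponents here have range at most $m/6+20k$, while $U$ has a run of at least $m/4-3k$ zeros. So $f_1^i=T^ef_2^i$ as Laurent polynomials. The constant terms show that $e=0$ and then $f_1=f_2$. Thus $f_1$ annihilates $U-T^YU$. This function has a run of at least $m/8-3k$ zeros, so it vanishes. This proves $(**)$.

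Let $x_0$ be any moved position in (A), and let $x_0=0$ in (B). Put $\delta=\kappa(x_0)-x_0$. Suppose that $S$ is balanced but not invariant under rotation by $\delta$. Let $S_0$ be a rotation of $S$ containing exactly one of $x_0$ and $\kappa(x_0)$, and put $S_1=\kappa^{-1}(S_0)$. The function $U=\chi_{S_1}-\chi_{S_0}$ is sparse and $U(x_0)\ne0$. In (B) we also have $U(Y)=0$. By $(**)$, $S_1$ is not balanced. Since $|S_1|=|S|$, some word $u$ with two letters other than $a$ has $|S^u|\ne|S|$.

Lemma~\ref{extension} now gives a word $u$ of length at most $n$, with at most two letters other than $a$, such that $|S^u|>|S|$. A token that is outside $\Omega$ whenever one of these letters is read just rotates. So $\chi_{S^u}$ differs from a rotation of $\chi_S$ by a sparse function with positive sum. If $S^u$ is balanced too, then by $(**)$ we are in (B) and this function is invariant under $T^Y$. Its sum is then at least~2. Thus \emph{either $S^u$ is not balanced, or $|S^u|\ge|S|+2$.}

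Now extend a singleton to $C$. A step from an unbalanced set takes at most $n$ letters, and any other step takes at most $n+\ell$. At most $k$ steps start from sets invariant under rotation by $\delta$, since the size of such a set is a multiple of $m/\gcd(m,\delta)$. The remaining steps from balanced sets never start at two consecutive sizes, so there are at most $m/2$ of them. Hence
\[
\rt(D)\le\ell+(m-1)n+\ell(m/2+k)\le n^2-r(n/2-k)\le n^2-n\theta/18.
\]
This completes the proof of Proposition~\ref{three}.\qed

\section{Proof of Theorem~\ref{main} and a remaining question}\label{end}

We first note that every primitive digraph with $n$ vertices satisfies
\begin{equation}\label{crude}
\rt(D)\le n^2-n/2.
\end{equation}
This is trivial for $n=1$, and for reducible digraphs it follows from~\eqref{reducible} by induction. Otherwise $D$ has no twins, and the coloring of Proposition~\ref{short} is synchronizing by Lemma~\ref{quotient}. Then~\eqref{bound} gives $\rt(D)\le n^2-n$.

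Call a digraph \emph{exceptional} if it has exactly two cycle lengths, both greater than two thirds of its number of vertices. We may assume that $n_0\ge100$. Put $c=\min\{c_0,\,1/144,\,1/(2\sqrt{n_0})\}$. We prove by induction on $n$ that $\rt(D)\le n^2-cn^{3/2}$ for every non-exceptional primitive digraph $D$. For $n<n_0$ this follows from~\eqref{crude}, so let $n\ge n_0$.

Suppose that $D$ is not reducible; in particular, it has no twins. If $k\ge n^{3/4}$, then Proposition~\ref{short}, Lemma~\ref{quotient}, \eqref{bound} and~\eqref{saving} give $\rt(D)\le n^2-(k/12)^2$, which suffices. If $k<n^{3/4}$, the girth exceeds $2n/3$. So $D$ has at least three cycle lengths, and Proposition~\ref{three} applies.

Suppose that $D$ is reducible, and take $D'$ as in~\eqref{reducible}. If $D'$ is not exceptional, use the induction hypothesis and the inequality $n^{3/2}-n'^{3/2}\le\frac32(n-n')\sqrt n$. If $n'\le5n/6$, then~\eqref{reducible} and~\eqref{crude} give $\rt(D)\le n^2-n^{3/2}/12$.

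Finally, let $D'$ be exceptional, with cycle lengths $p<q$, and let $n'>5n/6$. Then $2p>n$, so every closed walk of length at most $n$ in $D'$ has length $p$ or $q$. Hence $p$ and $q$ are also the cycle lengths of $D$. Since $D$ is not exceptional, $p\le2n/3<4n'/5$. By Theorem~\ref{interval}, $\rt(D')\le pn'\le\frac45n'^2$. Now~\eqref{reducible} gives $\rt(D)\le n^2-n'^2/5\le n^2-n^2/8$. Theorem~\ref{main} is proved.\qed

\medskip
Our description of the upper half of $R_n$ is not quite complete. We have not decided whether $R_n$ contains integers outside the intervals $I(p,q)$ in the window between $n^2-C_0n^{3/2}\log^2n$ and $n^2-cn^{3/2}$. We expect that it does not, and that the analogy with~\cite{LV81} extends all the way down.

\begin{conjecture}
A primitive digraph with $n$ vertices and at least three cycle lengths has reset length at most $n^2/2+O(n)$.
\end{conjecture}

Our upper bounds concern the best coloring of a digraph. They do not settle whether the gaps observed in~\cite{AGV10} for arbitrary automata persist for all $n$.

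\end{document}
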